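\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\vr}{\mathrm{VR}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MF}{\mathcal{MF}_M^{L,\epsilon}}
\newcommand{\define}[1]{\textbf{#1}}

\title{Stability of Decorated Reeb Spaces via Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{decorated Reeb space} of a map $f:X\to M$ between metric spaces
attaches a persistence barcode to every component of every level set. Curry,
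Mio, Needham, Okutan and Russold showed that it is Gromov--Hausdorff stable. We
give a simpler proof of their theorem, with the same hypotheses and constants.
Where the original proof rebuilds a path piece by piece, we transfer one cut and
examine one crossing of it. We also write each decoration as the Vietoris--Rips
barcode of a single weight function, so that no multiparameter persistence is
needed. The same cut improves the known error bound for approximation by finite
graphs.
\end{abstract}

\section{Introduction}

The Reeb space of a map records the connected components of its level sets and
forgets their shape \cite{reeb,kronrod}. One can restore part of this
information by labelling its points with persistence barcodes \cite{attributed}.
Curry, Mio, Needham, Okutan and Russold \cite{source} derive both the labels and
a metric on the Reeb space from one quantity, the \define{Reeb radius}
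$\rho_f(x,x')$, which measures how far $f$ must stray from $f(x)$ on the way
from $x$ to $x'$. Their main theorem states that the resulting
\define{decorated Reeb space} is stable in the Gromov--Hausdorff sense. This
paper gives a short, self-contained proof of that theorem. We describe the idea
first and then compare it with earlier work.

\subparagraph*{Illustration of the Argument.}
Think of $f$ as a height function on $X$ and put $a=\rho_f(x,x')$. Let $A$ be the
region that can be reached from $x$ while staying at heights less than $a$ away
from $f(x)$. It does not contain $x'$. Suppose that a correspondence matches $X$
with a similar space $Y$, and $x,x'$ with $y,y'$. The images of $A$ and of its
complement cover $Y$, so every route from $y$ to $y'$ passes a place where the
two images touch. Back in $X$, that place gives two nearby points, one inside $A$
and one outside. Such a pair occurs only at heights about $a$ away from $f(x)$.
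Hence the route in $Y$ also has to climb or descend by about $a$.

\subparagraph*{Summary of Main Results.}
The proof in \cite[\S\S3.2--3.3]{source}, which is the only one known to us, has
two stages. The first partitions a path in $Y$, lifts the partition points to
$X$, chooses a connecting path for each consecutive pair, concatenates these
paths, and refines the partition. The second introduces bifiltrations and their
homotopy interleavings, passes to two-parameter modules, and restricts them to a
line. Among related results, Chambers and Meng \cite{cm} bound an averaged Reeb
radius on Reeb graphs without barcode decorations, and M\'emoli, Okutan and Wang
\cite{mow} compare Reeb graph metrics by transferring and partitioning paths.
Our contributions are as follows.
\begin{itemize}
\item We replace the first stage with a single inequality, applied to a single
pair of points on opposite sides of a cut; see Theorem~\ref{thm:radius}.
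\item We replace the second stage with formula~\eqref{eq:weight}, which exhibits
each decoration as a one-parameter Vietoris--Rips barcode. The main theorem of
\cite{source} follows; see Theorem~\ref{thm:main}.
\item We apply the same cut to finite samples and obtain a smaller error than in
\cite{source}; see Theorem~\ref{thm:graph}.
\end{itemize}
The use of a cut is suggested by the duality between minimax paths and maximin
cuts due to Edmonds and Fulkerson \cite{ef}, although we do not need their
theorem. The homological step, Proposition~\ref{prop:rips}, is the argument of
Chazal, de~Silva and Oudot \cite{cdso}, on which \cite{source} also relies; we
give it in full. No result of \cite{source} is assumed.

\section{Reeb Spaces and Their Decorations}

This section recalls the constructions of \cite{source} and records the two
observations on which the proof rests.

\subsection{Cuts for the Reeb Radius}

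Fix a metric space $(M,d_M)$. An \define{$M$-metric field} $(X,f)$ consists of a
compact, connected, locally path connected metric space $X$ and a continuous map
$f:X\to M$. Its \define{Reeb space} $R_f$ is the set of connected components of
level sets of $f$. We write $[x]$ for the component containing $x$.

\begin{definition}[Reeb radius]
For $x,x'\in X$, let
\[
\rho_f(x,x'):=\inf_{C}\ \sup_{z\in C}\ d_M(f(x),f(z)),
\]
where $C$ ranges over the images of paths from $x$ to $x'$. The Reeb space is
metrized by
\[
d_f([x],[x']):=2\max\{\rho_f(x,x'),\rho_f(x',x)\}.
\]
\end{definition}

Follow a path from $x$ to $z$ by a path from $z$ to $z'$, and apply the triangle
inequality of $M$ along the second one. Taking the infimum over both paths gives
\begin{equation}\label{eq:max}
\rho_f(x,z')\le\max\big\{\rho_f(x,z),\ d_M(f(x),f(z))+\rho_f(z,z')\big\}.
\end{equation}

\begin{lemma}[Cut]\label{lem:cut}
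Suppose that $a:=\rho_f(x,x')>0$, and let $A:=\{z\in X:\rho_f(x,z)<a\}$. Then
$x\in A$, $x'\notin A$, and
\[
a\le d_M(f(x),f(z))+\rho_f(z,z')\qquad\text{for all } z\in A,\ z'\notin A.
\]
\end{lemma}

\begin{proof}
The first two claims are immediate. For the third, the left side of
\eqref{eq:max} is at least $a$, while the first entry of the maximum is less
than $a$.
\end{proof}

\subsection{Decorations as Weights}

Fix $\lambda>0$, $c\ge0$ and an integer $k\ge0$. (The bound to be proved involves
$1/\lambda$, so there is nothing to say about $\lambda=0$.) Homology is
simplicial, with coefficients in a field.

\begin{definition}[Decorations]
The \define{filtration decoration} of $[x]\in R_f$ is the pair
$D_f([x]):=(X,\rho_f(x,\cdot))$. Its \define{barcode decoration}
$B^{\lambda,c}_{f,k}([x])$ is the degree-$k$ barcode of the family of
Vietoris--Rips complexes
\begin{equation}\label{eq:filtration}
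\vr^t\big(\{z\in X:\rho_f(x,z)\le\lambda t+c\}\big),\qquad t\ge0.
\end{equation}
\end{definition}

For an arbitrary function $\omega:X\times X\to\real$ and $t\in\real$, let
$\vr^t(\omega)$ be the complex of nonempty finite sets $\sigma\subset X$ such
that $\omega\le t$ on $\sigma\times\sigma$. Define
\begin{equation}\label{eq:weight}
\omega_x(z,z'):=\max\Big\{d_X(z,z'),\ \frac{\rho_f(x,z)-c}{\lambda}\Big\}.
\end{equation}
The condition $\omega_x\le t$ on $\sigma\times\sigma$ says that $\sigma$ has
diameter at most $t$ and that $\rho_f(x,\cdot)\le\lambda t+c$ on $\sigma$. Thus
\emph{the complex \eqref{eq:filtration} is exactly $\vr^t(\omega_x)$}, and the
latter is empty for $t<0$. The device of merging a vertex function with the Rips
scale appears in \cite{ccgmo}, and Rips complexes of asymmetric weights are
studied in \cite{chowdhury}.

To pass from modules to barcodes we use the algebraic stability theorem
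\cite{cdsgo}, as stated in \cite[Theorem~2.3]{cdso}. A persistence module over
$\real$ is \define{q-tame} if its structure map from $t$ to $t'$ has finite rank
whenever $t<t'$. \emph{Every q-tame module has a well-defined persistence diagram
(its barcode), and the barcodes of $\delta$-interleaved q-tame modules are at
bottleneck distance at most $\delta$.}

\begin{remark}
The appendix checks that these definitions make sense: $\rho_f$ descends to
$R_f$, the function $d_f$ is a metric, and the homology of \eqref{eq:filtration}
is q-tame. In \cite{source} tameness is left aside, and decorations are read as
modules with the interleaving distance when necessary. Our proof constructs
interleavings, so it covers both readings.
\end{remark}

\section{Stability in the Gromov--Hausdorff Distance}

We now prove the stability theorems, first for filtration decorations and then
for barcode decorations.

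\subsection{Correspondences and Connectivity}

A \define{correspondence} between $X$ and $Y$ is a relation
$\cR\subset X\times Y$ in which every point of either set has at least one
\define{partner} in the other.

\begin{definition}[Gromov--Hausdorff distance]
Let $X,Y$ be metric spaces with maps $f,g$ to a common space $M$, whose distance
may be an extended pseudometric. A correspondence $\cR$ is an
\define{$(r,s)$-correspondence} if
\[
|d_X(x,x')-d_Y(y,y')|\le2r,\qquad d_M(f(x),g(y))\le s
\]
for all $(x,y),(x',y')\in\cR$. We write $\dgh((X,f),(Y,g))$ for the infimum of
those $r$ that admit an $(r,r)$-correspondence.
\end{definition}

This applies to metric fields and also to barcode decorated Reeb spaces, where
the target is the space of barcodes with the bottleneck distance.

\begin{definition}[$(L,\epsilon)$-Connectivity]
For $L,\epsilon\ge0$, let $\MF$ be the class of $M$-metric fields $(X,f)$ such
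that $\rho_f(z,z')\le L\,d_X(z,z')+2\epsilon$ for all $z,z'\in X$.
\end{definition}

\subsection{Stability of Filtration Decorations}

\begin{theorem}[Stability of the Reeb radius]\label{thm:radius}
Let $\cR$ be an $(r,s)$-correspondence between $(X,f),(Y,g)\in\MF$, and put
$\eta:=2Lr+2s+2\epsilon$. Then
\[
|\rho_f(x,x')-\rho_g(y,y')|\le\eta\qquad\text{for all }(x,y),(x',y')\in\cR.
\]
\end{theorem}

Reading this inequality in terms of $d_f$ and $D_f$ gives the stability theorem
of \cite[\S3.2]{source}.

\begin{corollary}\label{cor:filtration}
The correspondence $\cS:=\{([x],[y]):(x,y)\in\cR\}$ between $R_f$ and $R_g$
distorts distances by at most $2\eta$. Moreover, for each $(x,y)\in\cR$, the
relation $\cR$ is an $(r,\eta)$-correspondence between $D_f([x])$ and
$D_g([y])$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
By symmetry it suffices to show that $a:=\rho_f(x,x')\le\rho_g(y,y')+\eta$. We
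may assume that $a>0$; let $A$ be the set from Lemma~\ref{lem:cut}.

Let $C$ be the image of a path from $y$ to $y'$. Let $P$ be the set of points of
$C$ with a partner in $A$, and $Q$ the set of those with a partner outside $A$.
Then $y\in P$, $y'\in Q$ and $P\cup Q=C$. The distance between $P$ and $Q$ is
zero, since otherwise they would be disjoint open subsets of the connected
space $C$.

Take $w\in P$ and $w'\in Q$, with partners $z\in A$ and $z'\notin A$. By
Lemma~\ref{lem:cut} and the hypotheses on $f$ and $\cR$,
\begin{align*}
a&\le d_M(f(x),f(z))+L\,d_X(z,z')+2\epsilon\\
 &\le d_M(g(y),g(w))+2s+L\big(d_Y(w,w')+2r\big)+2\epsilon.
\end{align*}
As $d_Y(w,w')$ can be arbitrarily small, we get
$a\le\sup_{w\in C}d_M(g(y),g(w))+\eta$. Now take the infimum over $C$.
\end{proof}

\subsection{Stability of Barcode Decorations}

In view of \eqref{eq:weight}, all that remains is the classical stability of
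Vietoris--Rips homology. Its proof uses none of the metric axioms, as
\cite[\S4.2]{cdso} observes for symmetric weights.

\begin{proposition}[cf.\ {\cite[Lemma~4.3]{cdso}}]\label{prop:rips}
Let $\omega:X\times X\to\real$ and $\omega':Y\times Y\to\real$ be functions, and
let $\cR$ be a correspondence with $|\omega(z,z')-\omega'(w,w')|\le\delta$ for
all $(z,w),(z',w')\in\cR$. Then $H_k(\vr^\bullet(\omega))$ and
$H_k(\vr^\bullet(\omega'))$ are $\delta$-interleaved.
\end{proposition}

\begin{proof}
By hypothesis, a nonempty finite set of partners of the vertices of a simplex at
scale $t$ is a simplex at scale $t+\delta$. Let $F:X\to Y$ and $G:Y\to X$ send
each point to a partner. They therefore induce simplicial maps that raise the
scale by $\delta$ and commute with the inclusions. If $\sigma\in\vr^t(\omega)$,
then $\sigma\cup GF(\sigma)$ consists of partners of the vertices of
$F(\sigma)$, so it lies in $\vr^{t+2\delta}(\omega)$. Hence $GF$ is contiguous
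to the inclusion, and contiguous maps agree on homology \cite[\S12]{munkres}.
The same holds for $FG$.
\end{proof}

\begin{theorem}[Curry--Mio--Needham--Okutan--Russold {\cite[\S3.3]{source}}]
\label{thm:main}
If $(X,f),(Y,g)\in\MF$, then
\[
\dgh\big((R_f,B^{\lambda,c}_{f,k}),(R_g,B^{\lambda,c}_{g,k})\big)
\le2\max(1,1/\lambda)\Big((L+1)\,\dgh\big((X,f),(Y,g)\big)+\epsilon\Big).
\]
\end{theorem}

\begin{proof}
Let $\cR$ be an $(r,r)$-correspondence. Put $\eta:=2(L+1)r+2\epsilon$ and
$\delta:=\max(1,1/\lambda)\,\eta$, and fix $(x,y)\in\cR$. On pairs matched by
$\cR$, the first entries of the maxima defining $\omega_x$ and $\omega_y$ differ
by at most $2r\le\delta$. By Theorem~\ref{thm:radius}, the second entries differ
by at most $\eta/\lambda\le\delta$. Proposition~\ref{prop:rips} thus gives a
$\delta$-interleaving, so the barcodes at $[x]$ and $[y]$ are within bottleneck
distance $\delta$. Since $\cS$ distorts distances by at most $2\eta\le2\delta$
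(Corollary~\ref{cor:filtration}), it is a $(\delta,\delta)$-correspondence. Take
the infimum over $r$.
\end{proof}

This completes the proof of the main theorem.

\section{Approximation by Finite Graphs}

The cut argument also compares a field with a finite sample of it. Let
$(X,f)\in\MF$ and $\theta>0$. As in \cite[\S4.2]{source}, let $V\subset X$ be a
finite set for which
\[
\cR:=\{(x,v)\in X\times V:\ d_X(x,v)<\theta,\ d_M(f(x),f(v))\le\theta\}
\]
is a correspondence, and join two points of $V$ by an edge when their distance is
at most $3\theta$. For $g:=f|_V$, define $\rho_g$ using the vertex sets of edge
paths in place of images of paths, with $\inf\emptyset=\infty$. Let $R_g$ be the
quotient of $V$ by the relation $\rho_g=0$, with metric and decorations given by
the same formulas as before. The estimate below has $(3L+1)\theta+2\epsilon$
where \cite{source} has $(5L+1)\theta+3\epsilon$.

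\begin{theorem}\label{thm:graph}
Put $\eta:=(3L+1)\theta+2\epsilon$. Then $|\rho_f(x,x')-\rho_g(v,v')|\le\eta$ for
all $(x,v),(x',v')\in\cR$, and
\[
\dgh\big((R_f,B^{\lambda,c}_{f,k}),(R_g,B^{\lambda,c}_{g,k})\big)
\le\max\{\eta,\ \eta/\lambda,\ 2\theta\}.
\]
\end{theorem}

\begin{proof}
Write $a:=\rho_f(x,x')$ and $b:=\rho_g(v,v')$.

To bound $b$, assume that $b>0$ and cut $V$ along
$A':=\{z\in V:\rho_g(v,z)<b\}$. As in the proof of Theorem~\ref{thm:radius}, any
path from $x$ to $x'$ contains points $w,w'$ with $d_X(w,w')\le\theta$ that have
partners $z\in A'$ and $z'\notin A'$. These partners span an edge, so
\[
b\le\rho_g(v,z')\le\max\{\rho_g(v,z),\ d_M(f(v),f(z'))\},
\]
and hence $b\le d_M(f(v),f(z'))$. The values of $f$ at two partners are within
$\theta$ of each other, and by $(L,\epsilon)$-connectivity they are also within
$L\theta+2\epsilon$. Using the first bound for $(x,v)$ and the second for
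$(w',z')$, we get $b\le d_M(f(x),f(w'))+(L+1)\theta+2\epsilon$. Therefore
$b\le a+\eta$; in particular $b$ is finite.

To bound $a$, assume that $a>0$ and take an edge path $v=v_0,\dots,v_n=v'$
realizing $b$. The sequence $x,v_0,\dots,v_n,x'$ starts in the set $A$ of
Lemma~\ref{lem:cut} and ends outside it, so it has consecutive terms $z\in A$
and $z'\notin A$. Here $d_M(f(x),f(z))\le\theta+b$ and $d_X(z,z')\le3\theta$, so
the lemma gives $a\le b+\eta$.

Finally, $\cR$ distorts distances by at most $2\theta$, so the last claim follows
from Proposition~\ref{prop:rips} exactly as in the proof of
Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Appendix}

The facts below ensure that the objects in Theorem~\ref{thm:main} are well
defined. The proof of (i) follows \cite[\S2]{source}, and that of (ii) follows
\cite[Proposition~5.1]{cdso}.

\begin{proposition}
Let $(X,f)$ be an $M$-metric field.
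\begin{enumerate}
\item[(i)] The Reeb radius is bounded, satisfies the triangle inequality, and
vanishes at $(x,x')$ exactly when $[x]=[x']$. Consequently it descends to $R_f$,
and $d_f$ is a metric.
\item[(ii)] For each $x\in X$, the module $H_k(\vr^\bullet(\omega_x))$ is q-tame.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $X$ is path connected and compact,
$\rho_f\le\operatorname{diam}f(X)<\infty$. Since
$d_M(f(x),f(z))\le\rho_f(x,z)$, the triangle inequality follows from
\eqref{eq:max}.

Let $U_n$ be the component of $x$ in the open set $\{z:d_M(f(x),f(z))<1/n\}$. It
is path connected because $X$ is locally path connected. Hence $\rho_f(x,x')=0$
if and only if $x'\in\bigcap_nU_n$. This intersection contains $[x]$. It is also
contained in $\bigcap_n\overline{U_n}$, which lies in the level set of $x$ and is
connected, being a decreasing intersection of compact connected sets
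\cite[Corollary~6.1.19]{engelking}. So $\bigcap_nU_n=[x]$.

(ii) The graph of the bounded function $\rho_f(x,\cdot)$ is a totally bounded
subset of $X\times\real$. Given $\delta>0$, there is thus a finite $V\subset X$
such that the conditions $d_X(z,v)\le\delta/2$ and
$|\rho_f(x,z)-\rho_f(x,v)|\le\lambda\delta$ define a correspondence between $X$
and $V$. Apply Proposition~\ref{prop:rips} to $\omega_x$ and its restriction to
$V\times V$. The structure map from $t$ to $t+2\delta$ then factors through the
homology of a finite complex, so it has finite rank.
\end{proof}

\end{document}
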